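\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\Sol}{\mathcal S}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Asymptotic Regularity for the Ellipsoid Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Dynamic programming principle, ellipsoid process, optimal modulus of continuity, restricted mean value property, equations in non-divergence form.}
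\subjclass[2020]{35B65, 35J15, 60J10}

\begin{abstract}
We identify, up to multiplicative constants, the best interior modulus of continuity for the dynamic programming principle of the ellipsoid process, in terms of the best moduli for the associated equation in non-divergence form. The ellipsoids may have any bounded distortion and may be arbitrarily small. In particular, the asymptotic H\"older estimate holds for exactly the same exponents as the estimate for the equation, endpoint included. It improves to a Lipschitz estimate in the plane for every distortion, and in every dimension throughout the range treated by Arroyo and Parviainen. The proof rests on a two-sided approximation theorem between the two classes of solutions.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The ellipsoid process jumps from a point $x$ to a uniformly distributed point of an ellipsoid $E_x$ centered at $x$. Its expected pay-offs satisfy the dynamic programming principle (DPP)
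\begin{equation}\label{DPP}
u(x)=\fint_{E_x}u(y)\,dy .
\end{equation}
For $E_x=x+\eps A(x)^{1/2}\B$, where $\B$ is the unit ball, this is a discrete counterpart of
\begin{equation}\label{PDE}
\Tr\{A(x)D^2v(x)\}=0 .
\end{equation}
Suppose that $A$ is measurable with eigenvalues in $[\lambda,\Lambda]$. Arroyo and Parviainen \cite{AP} proved by a coupling method that bounded solutions of \eqref{DPP} satisfy
\begin{equation}\label{holder}
|u(x)-u(z)|\leq C(|x-z|^\alpha+\eps^\alpha)
\end{equation}
in the interior for some $\alpha\in(0,1)$, provided that $\det A$ is constant and $\Lambda/\lambda<(n+1)/(n-1)$. Arroyo, Blanc and Parviainen \cite{ABP1,ABP2} removed both restrictions by developing a Krylov--Safonov theory for a large class of DPPs; see \cite{KT} for difference equations on a grid. Their exponent is small and unspecified, and their theory requires each $E_x$ to contain a ball of radius comparable to $\eps$. Asymptotic $C^{1,\gamma}$ estimates were obtained in \cite{BPR} for DPPs of Isaacs type, but they do not cover measurable coefficients.

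In this paper we find the optimal form of \eqref{holder}. Our main result, Theorem~\ref{MAIN}, replaces its two terms by two moduli that depend only on the differential equation, and gives a matching lower bound. The upper bound needs no uniform control of the size of the ellipsoids from below, so it applies to the restricted mean value property, which for balls is a classical subject \cite{HN}. Every interior modulus of continuity for \eqref{PDE} thus passes to the process without loss, and conversely. We do not compute the best exponent for \eqref{PDE} itself when $n\geq3$ and $\Lambda/\lambda$ is large. We show that the process has the same one.

Several ingredients have precedents. Approximation of viscosity solutions by classical solutions of linear equations goes back to Jensen \cite{Jen}. Operators that switch with the sign of the solution occur in free transmission problems \cite{PS}, and a penalization for two-sided Pucci inequalities is used in \cite{Jes}. Mollifying a supersolution of a convex scheme is a device of Krylov \cite{Kr}, and the absorption argument in Section~\ref{sec:to-pde} is of the type used by Simon \cite{Sim}.

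The results are stated in Section~\ref{sec:statements}, and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:decay} proves a first oscillation estimate. Sections~\ref{sec:to-pde} and~\ref{sec:to-dpp} pass from the process to the equation and back. Section~\ref{sec:optimal} proves the lower bound, and Section~\ref{sec:examples} contains explicit cases and examples.

\subsection{Statement of the main result}\label{sec:statements}

Let $n\geq2$ and $0<\lambda\leq\Lambda$, and let $\A(\lambda,\Lambda)$ be the set of symmetric $n\times n$ matrices with eigenvalues in $[\lambda,\Lambda]$. The admissible shapes are prescribed by a nonempty, compact and connected set $\F\subset\A(\lambda,\Lambda)$. The main examples are $\A(\lambda,\Lambda)$ itself and the class
\[
\F_d=\{A\in\A(\lambda,\Lambda):\det A=d\}
\]
considered in \cite{AP}. The latter is connected, since the logarithms of the eigenvalues range over a convex set and $SO(n)$ is connected. Unless otherwise stated, $C$ and $c$ denote positive constants depending only on $n$, $\lambda$ and $\Lambda$.

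\begin{definition}
A bounded measurable function $u$ on an open ball $B$ is an \emph{$\eps$-solution} in $B$ if, for every $x\in B$ with $\dist(x,\partial B)>\sqrt\Lambda\,\eps$, the identity \eqref{DPP} holds with
\[
E_x=x+\rho(x)A(x)^{1/2}\B,\qquad A(x)\in\F,\quad 0<\rho(x)\leq\eps,
\]
and at every such point
\begin{equation}\label{N}
u\text{ is continuous at }x,\quad\text{or}\quad\rho\text{ is bounded away from zero near }x.
\end{equation}
It is a \emph{fixed step} $\eps$-solution if one can take $\rho\equiv\eps$ and $A$ Borel measurable.
\end{definition}

Condition \eqref{N} is automatic for a fixed step. It is the usual alternative in the theory of the restricted mean value property \cite{HN}, and it cannot be dropped (Example~\ref{ex:N}).

Let $\Sol(B)$ be the set of $v\in C^2(B)$ that satisfy \eqref{PDE} for some map $A:B\to\F$. Besides the oscillation $\osc_Bw=\sup_Bw-\inf_Bw$, we use the oscillation modulo affine functions,
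\[
\osc^*_Bw=\inf\{\osc_B(w-\ell):\ell\text{ affine}\}.
\]
The best interior moduli for the equation are defined, for $0<t\leq1$, by
\begin{align*}
\omega(t)&=\sup\{\osc_{B_t}v:\ v\in\Sol(B_1),\ \osc_{B_1}v\leq1\},\\
\omega_*(t)&=\sup\{\osc^*_{B_t}v:\ v\in\Sol(B_1),\ \osc_{B_1}v\leq1\}.
\end{align*}
We set both equal to $1$ for $t>1$ and to $0$ for $t=0$. Clearly $\omega_*\leq\omega$. An interior $C^{0,\alpha}$ estimate for \eqref{PDE} amounts to $\omega(t)\leq Ct^\alpha$. A $C^{1,\beta}$ estimate gives $\omega(t)\leq Ct$ and $\omega_*(t)\leq Ct^{1+\beta}$.

\begin{theorem}\label{MAIN}
If $u$ is an $\eps$-solution in $B_{2r}(x_0)$, then for all $x,z\in B_r(x_0)$,
\begin{equation}\label{upper}
|u(x)-u(z)|\leq C\Big[\omega\Big(\frac{|x-z|}{r}\Big)+\omega_*\Big(\frac{\eps}{r}\Big)\Big]\osc_{B_{2r}(x_0)}u .
\end{equation}
Conversely, suppose that $\F$ spans the space of symmetric matrices. There are $c_\F,\eps_\F>0$ such that, for all $0<\eps\leq\eps_\F$ and $0<t\leq1$, there exist a fixed step $\eps$-solution $u$ in $B_2$ with $\osc_{B_2}u\leq1$ and points $x,z\in B_1$ with $|x-z|\leq t$ and
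\begin{equation}\label{lower}
|u(x)-u(z)|\geq c_\F\,[\omega(t)+\omega_*(\eps)].
\end{equation}
\end{theorem}

The spanning condition holds for $\A(\lambda,\Lambda)$ if $\lambda<\Lambda$, and for $\F_d$ if $\lambda^n<d<\Lambda^n$. Indeed, these sets are invariant under rotations and contain a positive matrix that is not a multiple of $I$. Both halves of Theorem~\ref{MAIN} come from the following approximation result.

\begin{theorem}\label{APPROX}
\textup{(a)} For every $\eps$-solution $u$ in $B_{2r}$ there is $v\in\Sol(B_r)$ with
\[
\sup_{B_r}|u-v|\leq C\omega_*(\eps/r)\osc_{B_{2r}}u.
\]
\textup{(b)} For every bounded $v\in\Sol(B_{2r})$ and every $\eps>0$ there is a continuous fixed step $\eps$-solution $u$ in $B_r$ with
\[
\sup_{B_r}|u-v|\leq C\omega_*(\eps/r)\osc_{B_{2r}}v.
\]
\end{theorem}

We say that \eqref{holder} holds for a class of solutions if it holds, with a constant independent of $u$ and $\eps$, for all $x,z\in B_1$ and all solutions $u$ in $B_2$ from that class with $|u|\leq1$.

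\begin{corollary}\label{cor:equiv}
For each $\alpha\in(0,1]$ the following are equivalent.
\begin{enumerate}
\item[(i)] The interior $C^{0,\alpha}$ estimate holds for \eqref{PDE}, that is, $\sup_{t>0}t^{-\alpha}\omega(t)<\infty$.
\item[(ii)] The estimate \eqref{holder} holds for all $\eps$-solutions.
\item[(iii)] The estimate \eqref{holder} holds for all fixed step $\eps$-solutions.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:explicit}
\textup{(a)} Suppose that $n=2$ and $\Lambda/\lambda$ is arbitrary, or that $n\geq3$ and
\begin{equation}\label{cordes}
\frac{(\Lambda-\lambda)^2}{4\lambda\Lambda}<\frac{n+1}{2n^2-2n-1}.
\end{equation}
There is $\beta=\beta(n,\lambda,\Lambda)>0$ such that every $\eps$-solution in $B_2$ with $|u|\leq1$ satisfies
\[
|u(x)-u(z)|\leq C(|x-z|+\eps^{1+\beta})\qquad\text{for }x,z\in B_1 .
\]
Moreover, in $B_{1/2}$ it differs by at most $C\eps^{1+\beta}$ from a function whose $C^{1,\beta}$ norm is at most $C$. These conclusions hold in particular if $\Lambda/\lambda\leq(n+1)/(n-1)$.

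\textup{(b)} The estimate \eqref{holder} holds for all $\eps$-solutions, with a given $\alpha\in(0,1)$, if
\begin{equation}\label{coupling}
\frac\Lambda\lambda<\Big(1+2\sqrt{\frac{1-\alpha}{n-1}}\Big)^2 .
\end{equation}

\textup{(c)} For $n\geq3$ and any $\alpha\in(0,1]$ there are $\lambda<\Lambda$ such that \eqref{holder} fails for fixed step solutions with $\F=\F_1$.
\end{corollary}

The bound \eqref{coupling} appears in \cite[Section 6.1]{AP} for pairs of diagonal matrices, and its sufficiency in general was left undecided there. For the differential equation, Kim and Lee \cite{KL} obtained the exponent $\alpha$ under the stronger assumption that $\Lambda/\lambda$ is less than the square root of the right-hand side of \eqref{coupling}.

\subsection{Heuristic idea of the proof}

If $\Tr\{AD^2\phi\}\geq0$ for every $A\in\F$, then $\phi$ satisfies the sub-mean value inequality on every admissible ellipsoid. There is no error term, however small the ellipsoid is. We use this twice. First, it provides a barrier which forces the oscillation of an $\eps$-solution to decay down to the scale $\eps$.

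Second, we build $v$ by solving the minimal equation where $v$ is well above $u$ and the maximal equation where $v$ is well below $u$. The resulting error $|u-v|$ is bounded by the oscillation of $u$, modulo affine functions, at the scale $\eps$. By the first step, that oscillation is a small fraction of the one at the scale $L\eps$, for $L$ large. The error can therefore be absorbed in a single step, and nothing is lost in the modulus.

For the reverse approximation we must turn a discrete supersolution into a supersolution of the differential equation. We do so with one positive kernel that is divisible, in the sense of convolution, by the Green kernels of all the admissible ellipsoids.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Elliptic estimates}

We write $\Delta_A\phi=\Tr\{AD^2\phi\}$ and
\[
\M^-(X)=\min_{A\in\F}\Tr\{AX\},\qquad \M^+(X)=\max_{A\in\F}\Tr\{AX\}.
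\]
Since $\F$ is connected, a $C^2$ function $v$ belongs to $\Sol$ if and only if $\M^-(D^2v)\leq0\leq\M^+(D^2v)$. Choosing the lexicographically smallest admissible matrix at each point makes the coefficients in \eqref{PDE} Borel measurable. The operators $\M^\pm$ lie between the Pucci operators, so the following results apply.

\begin{enumerate}
\item[(P1)] (Aleksandrov--Bakelman--Pucci \cite[Chapter 3]{CC}.) If $w\in C^2(B_2)\cap C(\overline B_2)$ vanishes on $\partial B_2$, $\M^+(D^2w)\geq-|f|$ and $\M^-(D^2w)\leq|f|$, then $|w|\leq C\|f\|_{L^n(B_2)}$.
\item[(P2)] (Krylov--Safonov \cite[Proposition 4.10]{CC}.) There is $\gamma=\gamma(n,\lambda,\Lambda)>0$ such that viscosity solutions of $\M^-(D^2v)\leq0\leq\M^+(D^2v)$ in $B_r$ satisfy $\osc_{B_s}v\leq C(s/r)^\gamma\osc_{B_r}v$ for $s\leq r$.
\item[(P3)] (Evans--Krylov--Caffarelli \cite[Theorems 6.6 and 8.1]{CC}.) Let $H(X,x)$ be uniformly elliptic, with $H(0,x)=0$, and either concave in $X$ for all $x$ or convex in $X$ for all $x$. Suppose that $|H(X,x)-H(X,y)|\leq C'|x-y|^\sigma|X|$ for some $C',\sigma>0$, and that $f$ is H\"older continuous. Then viscosity solutions of $H(D^2v,x)=f$ are of class $C^2$. Together with Perron's method, this solves the Dirichlet problem for $\M^-(D^2\psi)=f$ in $C^2(B)\cap C(\overline B)$ when $f$ is smooth.
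\item[(P4)] (Krylov's quantitative strong maximum principle; see \cite[Section 1]{Sir}.) There is $p=p(n,\lambda,\Lambda)\in(0,1)$ such that, if $\psi\in C^2(B_2)$, $\psi\geq0$ and $\M^-(D^2\psi)=-f\leq0$, then $\inf_{B_1}\psi\geq c\,(\int_{B_1}f^p)^{1/p}$.
\end{enumerate}

\begin{lemma}\label{lem:moduli}
The moduli are nondecreasing, and $\omega(t)\geq t$, $\omega_*(t)\geq t^2$ for $t\leq1$. There is an absolute constant $m\geq2$ such that, for $L\geq1$ and $t>0$,
\begin{equation}\label{doubling}
\omega(Lt)\leq(2L)^m\omega(t),\qquad\omega_*(Lt)\leq(2L)^m\omega_*(t).
\end{equation}
If moreover $Lt\leq1$, then
\begin{equation}\label{reverse}
\omega_*(t)\leq CL^{-\gamma}\omega_*(Lt).
\end{equation}
\end{lemma}

\begin{proof}
For the lower bounds, test with a linear function and with a nonzero quadratic form $q$ such that $\Delta_Aq=0$ for some $A\in\F$. Since $q$ is even, $\osc^*_{B_t}q=\osc_{B_t}q$. The bound \eqref{reverse} is (P2) applied to $v-\ell$.

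For \eqref{doubling} it suffices to show that $\omega_*(2t)\leq D\omega_*(t)$ with an absolute constant $D$, and likewise for $\omega$. For $t\geq1/8$ this follows from the lower bounds. Let $t<1/8$, and let $v\in\Sol(B_1)$ with $\osc_{B_1}v\leq1$. For $y\in B_{2t}$ we have $B_{1/2}(y)\subset B_1$, so there is an affine $\ell_y$ with $|v-\ell_y|\leq\omega_*(t)$ in $B_{t/2}(y)$. If $|y-y'|\leq t/2$, then $|\ell_y-\ell_{y'}|\leq2\omega_*(t)$ in a ball of radius $t/4$, and hence $|\ell_y-\ell_{y'}|\leq34\,\omega_*(t)$ in $B_{2t}$. Four such steps lead from $0$ to $y$, so $|v(y)-\ell_0(y)|\leq137\,\omega_*(t)$. For $\omega$, use constants in place of affine functions.
\end{proof}

Replacing $\F$ by $\Lambda^{-1}\F$ and $\eps$ by $\sqrt\Lambda\,\eps$ changes neither class of solutions. In view of \eqref{doubling}, \emph{we assume that $\Lambda=1$ until Section~\ref{sec:examples}}. Thus
\[
B_{\sqrt\lambda\rho}(x)\subset x+\rho A^{1/2}\B\subset B_\rho(x)\qquad\text{for }A\in\F .
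\]

\subsection{Averages over ellipsoids}

Let $G_t$ be the Green function of $-\Delta$ in $B_t$ with pole at $0$, extended by zero, and put $g=\int_0^1nt^{n-1}G_t\,dt$. Then $g$ is nonnegative, radial, integrable and supported in $\overline\B$. Green's formula and a linear change of variables give, for $E=x+\rho A^{1/2}\B$ and $\phi\in C^2(\overline E)$,
\begin{equation}\label{green}
\fint_E\phi-\phi(x)=\rho^2\int_\B g(y)\,(\Delta_A\phi)(x+\rho A^{1/2}y)\,dy .
\end{equation}
Taking $\phi(y)=|y|^2$, we find that $\int g=1/(2(n+2))$ and that
\begin{equation}\label{quadratic}
\fint_E|y|^2\,dy-|x|^2=\frac{\rho^2\Tr A}{n+2}\geq\frac\lambda2\rho^2 .
\end{equation}

The class of $\eps$-solutions is preserved by restriction to a smaller ball, by multiplication by constants and by addition of affine functions. Condition \eqref{N} is used only through the next lemma.

\begin{lemma}\label{lem:max}
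Let $u$ be an $\eps$-solution in $B$, let $K\subset B$ be compact with $\dist(K,\partial B)>\eps$, and let $\phi\in C(K)$ and $\delta>0$. Then there is $x\in K$ with
\[
\phi(x)-u(x)>\sup_K(\phi-u)-\delta\rho(x)^2 .
\]
\end{lemma}

\begin{proof}
Take a maximizing sequence $x_j\to x_\infty\in K$. If $u$ is continuous at $x_\infty$, the supremum is attained there. Otherwise $\rho(x_j)$ is bounded away from zero, and $x_j$ works for large $j$.
\end{proof}

\section{Decay of the oscillation}\label{sec:decay}

For steps comparable to $\eps$, the results of this section are contained in \cite{ABP1}. The proof below is different and does not see the size of the ellipsoids.

\begin{lemma}\label{lem:growth}
There are $c,\eps_0\in(0,1)$ with the following property. If $\eps\leq\eps_0$ and $u$ is an $\eps$-solution in $B_2$ with $0\leq u\leq1$ and $\fint_{B_1}u\geq1/2$, then $u\geq c$ in $B_1$.
\end{lemma}

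\begin{proof}
Choose smooth functions $0\leq f_j\leq1$ converging to $u$ almost everywhere in $B_2$. Solve $\M^-(D^2\psi_j)=-f_j$ in $B_2$ with zero boundary values. By comparison,
\[
0\leq\psi_j(x)\leq\frac{4-|x|^2}{2n\lambda}\leq\frac1\lambda .
\]
By (P1) applied to $\psi_j-\psi_k$, the sequence converges uniformly to some $\psi\in C(\overline B_2)$. By (P4), $\psi\geq c_0>0$ in $B_1$.

Let $x\in K:=\overline B_{2-2\eps}$, and write $\rho=\rho(x)$, $A=A(x)$. We have $\Delta_A\psi_j\geq-f_j$ in all of $B_2$. Thus \eqref{green} and dominated convergence yield
\[
\fint_{E_x}\psi-\psi(x)\geq-\rho^2\int_\B g(y)\,u(x+\rho A^{1/2}y)\,dy .
\]
Put $c_1=c_0\lambda/16$, and fix $T>0$ with $\int(g-T)_+\leq c_1/3$. Since $g\leq T+(g-T)_+$ and $0\leq u\leq1$, the DPP shows that the last integral is at most $T|\B|u(x)+c_1/3$. Define
\[
\phi(x)=\psi(x)+\frac{c_0}{8}(|x|^2-6),\qquad\tau=\frac{c_1}{3T|\B|}.
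\]
By \eqref{quadratic},
\begin{equation}\label{strict}
\fint_{E_x}\phi-\phi(x)\geq\frac{c_1}{3}\rho(x)^2\qquad\text{if }x\in K\text{ and }u(x)\leq\tau .
\end{equation}
Also $\phi\geq c_0/4$ in $B_1$, and $\phi\leq4\eps/(n\lambda)-c_0/4\leq0$ in $B_2\setminus K$ if $\eps_0$ is small. With $\kappa=\lambda\tau$ we have $\kappa\phi\leq\tau$ in $B_2$.

It suffices to show that $M:=\sup_{B_2}(\kappa\phi-u)\leq0$. If $M>0$, then $M$ is also the supremum over $K$. Apply Lemma~\ref{lem:max} with $\delta=\min\{M,\kappa c_1/3\}$. At the resulting point, $u(x)<\kappa\phi(x)\leq\tau$. Hence \eqref{strict} and the DPP give
\[
M\geq\fint_{E_x}(\kappa\phi-u)\geq\kappa\phi(x)-u(x)+\frac{\kappa c_1}{3}\rho(x)^2>M,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{prop:decay}
After decreasing $\gamma$ if necessary, every $\eps$-solution in $B_R$ satisfies
\[
\osc^*_{B_s}u\leq C\Big(\frac{s+\eps}{R}\Big)^\gamma\osc^*_{B_R}u\qquad\text{for }0<s\leq R .
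\]
\end{proposition}

\begin{proof}
Normalize $u$ so that its infimum is $0$ and its supremum is $1$, and apply Lemma~\ref{lem:growth}, rescaled, to $u$ or to $1-u$. We get $\osc_{B_{R/2}}u\leq(1-c)\osc_{B_R}u$ if $\eps\leq\eps_0R/2$. Iteration gives the claim with $\osc$ in place of $\osc^*$. Apply this to $u-\ell$ and take the infimum over $\ell$.
\end{proof}

\section{From the process to the equation}\label{sec:to-pde}

\subsection{A switching equation}

\begin{proposition}\label{prop:switch}
Let $u$ be an $\eps$-solution in $B_{R+2\eps}$, and let $\eta>0$ be such that $\osc^*_{B_{2\eps}(x)}u\leq\eta$ for all $x\in\overline B_R$. Then there is $v\in\Sol(B_R)$ with $|u-v|\leq3\eta$ in $B_R$.
\end{proposition}

\begin{proof}
For $x\in\overline B_R$ choose an affine $\ell_x$ with $|u-\ell_x|\leq\eta$ in $B_{2\eps}(x)$. Let $\tilde u\in C^\infty(B_{R+\eps})$ be the convolution of $u$ with a radial mollifier supported in $B_\eps$. Then
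\begin{equation}\label{tilde}
|\tilde u-\ell_x|\leq\eta\ \text{ in }B_\eps(x),\qquad|\tilde u-u|\leq2\eta\ \text{ in }B_{R+\eps}.
\end{equation}

\emph{Step 1: construction of $v$.} Fix $A_0\in\F$, let $\theta(t)=\min\{(2t/\eta-1)_+,1\}$, and define
\[
F(X,t)=\theta(t)\M^-(X)+\theta(-t)\M^+(X)+(1-\theta(t)-\theta(-t))\Tr\{A_0X\}.
\]
This operator is uniformly elliptic, nonincreasing in $t$, and lies between $\M^-$ and $\M^+$. It equals $\M^-$ for $t\geq\eta$ and $\M^+$ for $t\leq-\eta$. It is concave in $X$ for $t\geq-\eta/2$ and convex in $X$ for $t\leq\eta/2$. Consider the problem
\begin{equation}\label{switch}
F(D^2w+D^2\tilde u(x),w)=0\ \text{ in }B_R,\qquad w=0\ \text{ on }\partial B_R .
\end{equation}

The comparison principle holds for \eqref{switch}. Indeed, let $w_1$ be a viscosity subsolution and $w_2$ a supersolution, ordered on the boundary. For $\delta>0$, the function $w_1^\delta=w_1+\delta(|x|^2-R^2)$ is a subsolution with right-hand side $2n\lambda\delta$. Suppose that $w_1^\delta-w_2$ is positive somewhere. Doubling the variables as in \cite[Section 3]{CIL} gives arbitrarily close points $x,y$ with $w_1^\delta(x)>w_2(y)$, and matrices $X\leq Y$, such that
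\[
2n\lambda\delta\leq F(X+D^2\tilde u(x),w_1^\delta(x))-F(Y+D^2\tilde u(y),w_2(y))\leq C|D^2\tilde u(x)-D^2\tilde u(y)| .
\]
This is impossible when $x$ and $y$ are close enough.

Large positive and negative multiples of $R^2-|x|^2$ are a supersolution and a subsolution. Perron's method \cite[Theorem 4.1]{CIL} therefore gives a viscosity solution $w\in C(\overline B_R)$. Extend $w$ by zero and put $v=\tilde u+w\in C(B_{R+\eps})$.

In $B_R$, the function $v$ solves $H(D^2v,x)=0$ with $H(X,x)=F(X,w(x))$. By (P2), $v$ and hence $w$ are locally H\"older continuous. Every point has a neighborhood on which $w>-\eta/2$ or one on which $w<\eta/2$, and there (P3) applies. Thus $v\in C^2(B_R)$. Since $\M^-\leq F\leq\M^+$, it follows that $v\in\Sol(B_R)$.

\emph{Step 2: comparison with $u$.} Fix $x\in\overline B_R$, and let $h=\max\{v,\ell_x+2\eta\}$ in $B_\eps(x)$. On the open set where $v>\ell_x+2\eta$, we have $w>\eta$ by \eqref{tilde}. This set therefore lies in $B_R$, and on it $\Delta_{A(x)}v\geq\M^-(D^2v)=0$. Consequently $h$ is subharmonic in $B_\eps(x)$ for the constant coefficient operator $\Delta_{A(x)}$, and $v(x)\leq h(x)\leq\fint_{E_x}h$. As $h\leq\max\{v,u+3\eta\}$, subtracting the DPP gives
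\begin{equation}\label{submean}
v(x)-u(x)\leq\fint_{E_x}\max\{v-u,3\eta\}\qquad\text{for all }x\in\overline B_R .
\end{equation}

Suppose that $v-u>3\eta$ somewhere in $B_R$. For small $\delta>0$ we then have
\[
M:=\sup_{x\in\overline B_R}\big(v(x)-u(x)+\delta|x|^2\big)>3\eta+\delta(R+\eps)^2 .
\]
Outside $B_R$ we have $v-u=\tilde u-u\leq2\eta$. Hence $\max\{v-u,3\eta\}+\delta|y|^2\leq M$ at every $y\in B_{R+\eps}$. Now \eqref{submean} and \eqref{quadratic} imply
\[
v(x)-u(x)+\delta|x|^2\leq M-\tfrac12\delta\lambda\rho(x)^2\qquad\text{for all }x\in\overline B_R,
\]
contrary to Lemma~\ref{lem:max}. Thus $v-u\leq3\eta$. The bound $u-v\leq3\eta$ follows in the same way, using that $\M^+(D^2v)=0$ where $w<-\eta$.
\end{proof}

\subsection{Absorption of the error}

\begin{proof}[Proof of Theorem~\ref{APPROX}\,\textup{(a)}]
By scaling, let $2r=1$ and $\osc_{B_1}u=1$. If $\eps\geq1/8$, a constant $v$ works, because $\omega_*(\eps)\geq1/64$. Let $\eps<1/8$. With $m$ from Lemma~\ref{lem:moduli}, put
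\[
d(x)=1-|x|,\qquad e(x)=\osc^*_{B_{2\eps}(x)\cap B_1}u\leq1,\qquad Q=\sup_{x\in B_1}d(x)^me(x)\leq1 .
\]
We claim that $Q\leq C\omega_*(\eps)$, and we may assume that $Q>0$. Let $L\geq2$ be a constant to be chosen. Fix $x\in B_1$ and write $d=d(x)$. If $d\leq4L\eps$, then
\[
d^me(x)\leq d^2\leq16L^2\omega_*(\eps).
\]

If $d>4L\eps$, then Proposition~\ref{prop:switch} applies in $B_{d/2}(x)$ with $\eta=\min\{1,2^md^{-m}Q\}$. It gives $v\in\Sol(B_{d/2}(x))$ with $|u-v|\leq3\eta$, so the oscillation of $v$ is at most $7$. By the definition of $\omega_*$ and \eqref{doubling},
\[
\osc^*_{B_{L\eps}(x)}u\leq7\omega_*(2L\eps/d)+6\eta\leq d^{-m}\big[7(4L)^m\omega_*(\eps)+6\cdot2^mQ\big].
\]
On the other hand, Proposition~\ref{prop:decay} gives $e(x)\leq CL^{-\gamma}\osc^*_{B_{L\eps}(x)}u$.

Combining the two cases, we obtain
\[
Q\leq CL^m\omega_*(\eps)+CL^{-\gamma}Q
\]
with $C$ independent of $L$. Choosing $L$ so that $CL^{-\gamma}\leq1/2$ proves the claim. In particular $e\leq C\omega_*(\eps)$ on $\overline B_{1/2}$, and a last application of Proposition~\ref{prop:switch}, with $R=1/2$, completes the proof.
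\end{proof}

\begin{proof}[Proof of \eqref{upper}]
Let $x_0=0$, $r=1$ and $\osc_{B_2}u=1$. Since $\omega(1/4)\geq1/4$, we may assume that $0<|x-z|<1/4$. Theorem~\ref{APPROX}\,(a) in $B_1(x)$ gives $v\in\Sol(B_{1/2}(x))$ with $|u-v|\leq C\omega_*(2\eps)$. In particular the oscillation of $v$ is at most $C$, and so
\[
|v(x)-v(z)|\leq\osc_{B_{2|x-z|}(x)}v\leq C\omega(4|x-z|).
\]
The estimate follows from \eqref{doubling}.
\end{proof}

\section{From the equation to the process}\label{sec:to-dpp}

In this section we rescale so that $\eps=1$, and we write $P_Aw(x)=\fint_{x+A^{1/2}\B}w$.

\subsection{A common kernel}

\begin{lemma}\label{lem:kernel}
There are $\mu,R_0>0$, depending only on $n$ and $\lambda$, such that the probability density $\Phi(y)=c_\mu\exp(-\mu\sqrt{1+|y|^2})$ has the following properties for every $A\in\F$.
\begin{enumerate}
\item[(i)] There is a function $k_A$ with $0\leq k_A\leq C\Phi$ such that
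\[
\Delta_A(\Phi*U)=k_A*(P_AU-U)
\]
for every bounded measurable $U:\R^n\to\R$.
\item[(ii)] $\Delta_A\Phi(y)\geq c\,\Phi(y)$ for $|y|\geq R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\langle y\rangle=\sqrt{1+|y|^2}$. For $0<\mu\leq1$,
\[
\frac{\Delta_A\Phi}{\Phi}=\mu^2\frac{y^\top Ay}{\langle y\rangle^2}-\mu\Delta_A\langle y\rangle,\qquad0\leq\Delta_A\langle y\rangle\leq\frac{n}{\langle y\rangle}.
\]
This proves (ii), with $R_0=4n/(\lambda\mu)$ and $c=\lambda\mu^2/4$, once $\mu$ is fixed. It also shows that $|\Delta_A\Phi|\leq(n+1)\mu\Phi$.

For (i), let $\pi=\chi_\B/|\B|$ and let $\delta_0$ be the unit mass at $0$. By \eqref{green}, $\Delta g=\pi-\delta_0$. Consider the compactly supported measure
\[
\sigma=g-\Delta g=\delta_0+g-\pi .
\]
We have $\hat g(0)>0$, and $|\xi|^2\hat g(\xi)=1-\hat\pi(\xi)>0$ for real $\xi\neq0$. Hence $\hat\sigma=(1+|\xi|^2)\hat g$ is positive on $\R^n$. Moreover, $\hat\sigma$ is entire. By the Riemann--Lebesgue lemma, $\hat\sigma(\zeta)\to1$ as $|\operatorname{Re}\zeta|\to\infty$, uniformly for $|\operatorname{Im}\zeta|\leq1$. Thus $\hat\sigma$ has no zeros in some tube $|\operatorname{Im}\zeta|\leq\mu_0$, where $\mu_0=\mu_0(n)>0$.

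The characters of the convolution algebra $L^1(\R^n,e^{\mu_0|y|}dy)$ are the evaluations of the Fourier transform at the points of this tube. By the Wiener--Gelfand theorem \cite{GRS}, $\sigma$ is invertible in this algebra with $\delta_0$ adjoined. That is, there is a signed measure $\nu$ with
\[
\nu*\sigma=\delta_0,\qquad\int e^{\mu_0|y|}\,d|\nu|(y)<\infty,\qquad\nu(\R^n)=\frac1{\hat\sigma(0)}=2(n+2).
\]

Denote push-forwards under $y\mapsto A^{1/2}y$ by a subscript $A$. Then $\Delta_Ag_A=\pi_A-\delta_0$, $\sigma_A=g_A-\Delta_Ag_A$ and $\nu_A*\sigma_A=\delta_0$. Set
\[
k_A=\nu_A*(\Phi-\Delta_A\Phi).
\]
We get $g_A*k_A=\nu_A*\sigma_A*\Phi=\Phi$. Therefore $\Delta_A\Phi=k_A*(\pi_A-\delta_0)$, which gives the identity in (i). Finally, $|A^{1/2}z|\leq|z|$ and $\langle\cdot\rangle$ is $1$-Lipschitz, so
\[
\Big|\frac{k_A(y)}{\Phi(y)}-2(n+2)\Big|\leq\int\big(e^{\mu|z|}-1+(n+1)\mu e^{\mu|z|}\big)\,d|\nu|(z).
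\]
The right-hand side is at most $1$ if $\mu=\mu(n)$ is small enough.
\end{proof}

\subsection{The discrete approximation}

\begin{proof}[Proof of Theorem~\ref{APPROX}\,\textup{(b)}]
After scaling and adding a constant, $\eps=1$, $v\in\Sol(B_{2R})$, $\osc_{B_{2R}}v\leq1$ and $|v|\leq1$. If $R<3$, a constant $u$ works, so let $R\geq3$. Extend $v$ by zero to $\R^n$, and put
\[
\eta=2\cdot6^m\omega_*(1/R)\geq R^{-2}.
\]
For $x\in B_{5R/3}$ and $s\geq1$ we have $\osc^*_{B_s(x)}v\leq2\omega_*(3s/R)\leq s^m\eta$. Here the first inequality is the definition of $\omega_*$ if $s\leq R/3$, and is trivial otherwise. Even probability kernels reproduce affine functions, so
\begin{equation}\label{v-est}
|P_Av-v|\leq\eta,\qquad|\Phi*v-v|\leq C\eta\qquad\text{in }B_{5R/3},\text{ for all }A\in\F .
\end{equation}

\emph{Step 1: construction of $u$.} Let $w$ be bounded and measurable. For $x\in B_R$, let $Tw(x)$ be the point of the interval
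\[
\Big[\min_{A\in\F}P_Aw(x),\ \max_{A\in\F}P_Aw(x)\Big]
\]
closest to $v(x)$. For $x\notin B_R$, let $Tw(x)=v(x)$. The map $T$ is monotone. Also $Tw$ is continuous in $B_R$, because $P_Aw(x)$ is continuous in $(x,A)$.

The iterates of the constant $-1$ increase to a function $u$ with $|u|\leq1$. Their averages converge uniformly in $A$, so $Tu=u$. Since $\F$ is connected, the compact set $\{A\in\F:P_Au(x)=u(x)\}$ is nonempty for each $x\in B_R$. Its lexicographically smallest element is a Borel function of $x$. Thus $u$ is a continuous fixed step solution in $B_R$.

The construction is symmetric under a change of sign of $u$ and $v$, so it is enough to bound $v-u$ from above. Put
\[
U=\min\{u,v\},\qquad W=v-U=(v-u)_+,\qquad M=\sup W .
\]
If $W(x)>0$, then $x\in B_R$ and $U(x)=u(x)=\max_AP_Au(x)$. Therefore
\begin{equation}\label{super}
P_AU\leq U\quad\text{on }\{W>0\},\text{ for all }A\in\F .
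\end{equation}
We shall bound $\Phi*(M-W)$ from below and from above.

\emph{Step 2: the lower bound.} Let
\[
Z=\Big\{x\in\R^n:\int_{B_{\sqrt\lambda}(x)}W\leq|\B|\,\eta\Big\},\qquad q=\Phi*\chi_Z .
\]
The set $Z$ contains all points with $|x|\geq R+1$, and $P_AW>\eta$ outside $Z$. At points where $W=0$ we have $P_AU-U=(P_Av-v)-P_AW$. Combining this with \eqref{v-est} and \eqref{super}, we obtain
\[
P_AU-U\leq\eta\chi_Z+2\chi_{\R^n\setminus B_{5R/3}}\qquad\text{in }\R^n .
\]
Now $\int_{|y|\geq R/3}\Phi\leq CR^{-4}\leq C\eta R^{-2}$. Hence Lemma~\ref{lem:kernel}\,(i) gives
\[
\Delta_A(\Phi*U)\leq C\eta(q+R^{-2})\qquad\text{in }B_{4R/3},\text{ for all }A\in\F .
\]
By Lemma~\ref{lem:kernel}\,(ii), $\Delta_Aq(x)\geq c\,q(x)$ whenever $\dist(x,Z)\geq R_0$. Consider
\[
h(x)=v(x)-\Phi*U(x)+C_1\eta\big(q(x)+R^{-2}|x|^2\big).
\]
Let $x\in B_{4R/3}$ with $\dist(x,Z)\geq R_0$, and choose $A\in\F$ with $\Delta_Av(x)=0$. If $C_1=C_1(n,\lambda)$ is large, the last two inequalities give $\Delta_Ah(x)>0$. Also $\partial B_{4R/3}\subset Z$. So the maximum of $h$ over $\overline B_{4R/3}$ is attained at a point $x_1$ within distance $R_0$ of some $z\in Z$.

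Put $V=M-W\geq0$. Then
\[
\Phi*V(x_1)\geq\Big(\min_{|y|\leq R_0+1}\Phi(y)\Big)\int_{B_{\sqrt\lambda}(z)}V\geq\kappa M-C\eta,
\]
where $\kappa=\kappa(n,\lambda)>0$. By \eqref{v-est}, $|h-\Phi*W|\leq C\eta$ on $\overline B_{4R/3}$. The maximality of $h(x_1)$ therefore yields
\begin{equation}\label{V-lower}
\Phi*V\geq\kappa M-C\eta\qquad\text{in }B_{4R/3}.
\end{equation}

\emph{Step 3: the upper bound.} Fix $A\in\F$. By \eqref{v-est} and \eqref{super}, $W\leq P_AW+\eta$ on $\{W>0\}$, and trivially elsewhere. Hence $P_A^jV\leq V+j\eta$ for every $j\geq1$.

Choose $R_1$ with $\int_{|y|\geq R_1}\Phi\leq\kappa/2$. The kernel of $P_A$ is at least $\chi_{B_{\sqrt\lambda}}/|\B|$. So for some $j=j(n,\lambda)$, the kernel of $P_A^j$ is at least $c>0$ on $B_{R_1}$. Take $x_2\in B_R$ with $V(x_2)\leq\eta$. Then
\[
\Phi*V(x_2)\leq\frac\kappa2M+CP_A^jV(x_2)\leq\frac\kappa2M+C\eta .
\]
Together with \eqref{V-lower}, this gives $M\leq C\eta$.
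\end{proof}

\section{Optimality}\label{sec:optimal}

Let $v\in\Sol(B_4)$ with $\osc_{B_4}v\leq1$. By Theorem~\ref{APPROX}\,(b), there is a continuous fixed step $\eps$-solution $u$ in $B_2$ with
\begin{equation}\label{close}
|u-v|\leq C_0\omega_*(\eps)\quad\text{in }B_2,\qquad\osc_{B_2}u\leq1+2C_0 .
\end{equation}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Since $\omega_*\leq\omega$, (i) implies (ii) by \eqref{upper}. Clearly (ii) implies (iii). Assume (iii) and let $\eps\to0$ in \eqref{close}, noting that $\omega_*(\eps)\to0$ by (P2). We get $|v(x)-v(z)|\leq C'|x-z|^\alpha$ in $B_1$, with $C'$ independent of $v$. This is (i).
\end{proof}

\begin{proof}[Proof of \eqref{lower}]
It suffices to find solutions with oscillation at most $1+2C_0$, since we can then divide by this constant. By the definition of $\omega$ and \eqref{doubling}, we can choose $v$ as above and $x,z\in B_{t/2}$ with
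\[
|v(x)-v(z)|\geq\tfrac14\omega(t/8)\geq c_1\omega(t).
\]
If $c_1\omega(t)\geq4C_0\omega_*(\eps)$, then the function $u$ in \eqref{close} has the required property. Otherwise $\omega(t)\leq C\omega_*(\eps)$, and it is enough to produce a solution with a jump of order $\omega_*(\eps)$ at a point of $B_1$.

Let $A_1,\dots,A_N\in\F$ be a basis of the symmetric matrices. Let $L\geq1$ be a constant to be chosen, and let $\eps\leq1/(2(L+N))$. By \eqref{doubling} and \eqref{reverse}, we can now choose $v$ so that
\[
\osc^*_{B_{L\eps}}v\geq\tfrac12\omega_*(L\eps/4)\geq cL^\gamma\omega_*(\eps).
\]
Let $u$ be as in \eqref{close}, and put
\[
J=\sup\Big\{\Big|\fint_{x+\eps A^{1/2}\B}u-u(x)\Big|:\ x\in B_1,\ A\in\F\Big\}.
\]
Let $g_j$ be the push-forward of the probability density $2(n+2)g$ under $\eps A_j^{1/2}$, and let $w=g_1*\dots*g_N*u$ in $B_{1/2}$. By \eqref{green}, $|\Delta_{A_j}w|\leq2(n+2)J\eps^{-2}$ in the sense of distributions, for each $j$. As the $A_j$ form a basis, $|D^2w|\leq C_\F J\eps^{-2}$. Hence
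\[
\osc^*_{B_{L\eps}}w\leq C_\F L^2J .
\]
The kernel $g_1*\dots*g_N$ is even and supported in $\overline B_{N\eps}$. Thus, in $B_{1/2}$,
\[
|w-v|\leq C_0\omega_*(\eps)+\omega_*(N\eps)\leq C\omega_*(\eps).
\]
It follows that $(cL^\gamma-C)\,\omega_*(\eps)\leq C_\F L^2J$, with $c$ and $C$ independent of $L$. Fixing $L$ large, we obtain $J\geq c_\F\omega_*(\eps)$.

Take $x\in B_1$ and $A\in\F$ for which the quantity defining $J$ is at least $J/2$. At this point, redefine $A(x)$ to be $A$, and redefine $u(x)$ to be the average of $u$ over $x+\eps A^{1/2}\B$. No average is affected, so the new function is a fixed step $\eps$-solution, and its oscillation is no larger. Since the old function was continuous, the new one satisfies $\lim_{z\to x}|u(x)-u(z)|\geq J/2$. This completes the proof of Theorem~\ref{MAIN}.
\end{proof}

\section{Explicit exponents and examples}\label{sec:examples}

We return to a general $\Lambda$ and prove the three parts of Corollary~\ref{cor:explicit}.

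\subsection{The plane and the Cordes range}

We use two classical results. Each gives, for some $\beta>0$, the estimate $\|v\|_{C^{1,\beta}(B_{1/2})}\leq C\sup_{B_1}|v|$ for $C^2$ solutions of \eqref{PDE} with coefficients in $\A(\lambda,\Lambda)$.

For $n=2$, this holds with no further assumption, by the theorem of Morrey and Nirenberg \cite[Theorem 12.4]{GT}; see \cite{BK} for explicit exponents. For $n\geq3$, Cordes \cite{Cor} proved it when the eigenvalues $\lambda_i$ of $A(x)$ satisfy
\begin{equation}\label{K'}
(n-1)\Big(1+\frac{n(n-2)}{(n+1)(n-1)}\Big)\sum_{i<k}(\lambda_i-\lambda_k)^2\leq(1-\delta)\Big(\sum_i\lambda_i\Big)^2
\end{equation}
for a fixed $\delta>0$, on which $\beta$ and $C$ then depend.

The factor on the left of \eqref{K'} equals $(2n^2-2n-1)/(n+1)$. Let $S=\sum_i\lambda_i$. Since $(\Lambda-\lambda_i)(\lambda_i-\lambda)\geq0$, we have
\[
\sum_{i<k}(\lambda_i-\lambda_k)^2=n\sum_i\lambda_i^2-S^2\leq n(\lambda+\Lambda)S-n^2\lambda\Lambda-S^2\leq\frac{(\Lambda-\lambda)^2}{4\lambda\Lambda}S^2 .
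\]
Thus \eqref{cordes} implies \eqref{K'}. In both cases $\omega(t)\leq Ct$ and $\omega_*(t)\leq Ct^{1+\beta}$, and part (a) follows from Theorems~\ref{MAIN} and~\ref{APPROX}. Finally, if $\Lambda/\lambda\leq(n+1)/(n-1)$, then the left-hand side of \eqref{cordes} is at most $1/(n^2-1)$, which is smaller than its right-hand side.

\subsection{The coupling range}

By Corollary~\ref{cor:equiv}, part (b) needs to be checked only for $C^2$ solutions. We use the Ishii--Lions method \cite{IL} with a partial reflection in the spirit of \cite{LR}. Condition \eqref{coupling} says that
\[
\tau:=4(1-\alpha)\lambda-(n-1)(\sqrt\Lambda-\sqrt\lambda)^2>0 .
\]
Let $v\in\Sol(B_1)$ with $\osc_{B_1}v\leq1$. Suppose that
\[
\Psi(x,z)=v(x)-v(z)-C_2|x-z|^\alpha-4(|x|^2+|z|^2)
\]
has a positive maximum on $\overline B_{1/2}\times\overline B_{1/2}$. It is attained at an interior point with $x\neq z$. Let $A_1$ and $A_2$ be the coefficient matrices at $x$ and $z$. Let $e=(x-z)/|x-z|$, and let $P$ be the orthogonal projection onto $e^\perp$.

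The matrices $A_i-\lambda ee^\top$ are positive semidefinite. Their compressions $A_i'$ to $e^\perp$ have eigenvalues in $[\lambda,\Lambda]$. We can therefore choose centered Gaussian vectors $\xi_1',\xi_2'$ with covariances $A_i-\lambda ee^\top$ such that $P\xi_i'=(A_i')^{1/2}Y$, for one standard Gaussian vector $Y$ in $e^\perp$. With an independent standard normal variable $Y_0$, put
\[
\xi_1=\xi_1'+\sqrt\lambda\,Y_0e,\qquad\xi_2=\xi_2'-\sqrt\lambda\,Y_0e .
\]
Then $\xi_i$ has covariance $A_i$, and
\[
\mathbb E|P(\xi_1-\xi_2)|^2\leq(n-1)(\sqrt\Lambda-\sqrt\lambda)^2,\qquad\mathbb E\big(e^\top(\xi_1-\xi_2)\big)^2\geq4\lambda .
\]
The Hessian of $|\cdot|^\alpha$ at $x-z$ is $\alpha|x-z|^{\alpha-2}(P-(1-\alpha)ee^\top)$. Test $D^2\Psi\leq0$ with $(\xi_1,\xi_2)$ and take expectations. The terms involving $v$ vanish by the equation, and we are left with
\[
C_2\alpha\tau|x-z|^{\alpha-2}\leq16n\Lambda .
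\]
As $|x-z|\leq1$, this is false for $C_2>16n\Lambda/(\alpha\tau)$. For such $C_2$ we have $\Psi\leq0$, and so $|v(x)-v(0)|\leq(C_2+4)|x|^\alpha$ in $B_{1/2}$. This proves part (b).

\subsection{Counterexamples}

Safonov \cite{Saf} showed that for every $\alpha\in(0,1)$ there is a sequence of equations \eqref{PDE} in the unit ball of $\R^3$, with smooth coefficients and fixed ellipticity constants, whose solutions converge uniformly to a function that is not locally of class $C^{0,\alpha}$. Add $n-3$ dummy variables and divide the coefficients by the $n$-th root of their determinant. Then condition (i) of Corollary~\ref{cor:equiv} fails for $\F_1$ with suitable $\lambda$ and $\Lambda$. Hence so does (iii), which proves part (c).

The last two examples show that the remaining hypotheses of Theorem~\ref{MAIN} cannot be omitted.

\begin{example}\label{ex:N}
Fix $A\in\F$ and let $u(x)=\operatorname{sign}x_1$, with $\operatorname{sign}0=0$. Take $\rho(x)=\min\{\eps,|x_1|/\sqrt\Lambda\}$ if $x_1\neq0$, and $\rho(x)=\eps$ if $x_1=0$. Then \eqref{DPP} holds everywhere, but the jump of $u$ does not decrease with $\eps$. Thus \eqref{upper} is false without \eqref{N}.
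\end{example}

\begin{example}
If $\F$ consists of one matrix, a fixed step solution is, in the interior, the convolution of a bounded function with a fixed bounded density of small support. For fixed $\eps$ these solutions are equicontinuous in $B_1$, so \eqref{lower} fails as $t\to0$. Some condition on $\F$ is therefore needed for the lower bound.
\end{example}

\end{document}
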